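\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\numberwithin{equation}{section}

\begin{document}

\title[Stationary States of a MEMS Model by Duality]{A Duality Approach to Stationary States of an Electrostatically Actuated Plate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Lauren\c{c}ot and Walker on energy minimizers for a two-dimensional free boundary transmission problem describing an electrostatically actuated plate. The Euler-Lagrange inequality is obtained from a single test field in the complementary energy principle, whether or not the plate touches the ground. Existence and non-positivity of minimizers follow from explicit competitors. As a by-product, minimizers exist for all permittivities, even without self-stretching.
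\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

We study the model of \cite{LW18,LW22} for a microelectromechanical system (MEMS) in which a dielectric elastic plate of thickness $d>0$ hangs above a rigid ground plate at height $z=-H<0$. Let $D:=(-L,L)$ with $L>0$. The lower face of the elastic plate is the graph of a function $u$ in
\[
\mathcal{A}:=\{u\in W_\infty^1(D)\,:\, u(\pm L)=0\,,\ u\ge -H \text{ in } D\}\,.
\]
The gap, the plate, and the whole device occupy the sets
\begin{align*}
\Omega_1(u)&:=\{(x,z)\in D\times\R\,:\, -H<z<u(x)\}\,,\\
\Omega_2(u)&:=\{(x,z)\in D\times\R\,:\, u(x)<z<u(x)+d\}\,,\\
\Omega(u)&:=\{(x,z)\in D\times\R\,:\, -H<z<u(x)+d\}\,.
\end{align*}
The two plates are in contact over the \emph{coincidence set} $\mathcal{C}(u):=\{x\in D: u(x)=-H\}$. If it is non-empty, then $\Omega_1(u)$ may have cusps and infinitely many components. The interface is $\Sigma(u):=\{(x,u(x)): x\in D\setminus\mathcal{C}(u)\}$. We write $f_i$ for the restriction of a function $f$ to $\Omega_i(u)$ and $\jump{f}:=f_1-f_2$ for its jump across $\Sigma(u)$. Primes denote derivatives of functions of one variable.

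Given permittivities $\sigma_1,\sigma_2>0$, we set $\jump{\sigma}:=\sigma_1-\sigma_2$ and define, on all of $\bar D\times\R$,
\[
\sigma_u(x,z):=\begin{cases}\sigma_1\,, & z\le u(x)\,,\\ \sigma_2\,, & z>u(x)\,,\end{cases}
\qquad h_u(x,z):=\zeta(z-u(x)+1)\,.
\]
Here $\zeta\in C^2(\R)$ vanishes on $(-\infty,1]$ and equals a constant $V>0$ on $[1+d,\infty)$. The electrostatic potential $\psi_u\in h_u+H_0^1(\Omega(u))$ is the unique function realizing the minimum
\begin{equation}\label{J}
J(u):=\min_{\psi\in h_u+H_0^1(\Omega(u))}\ \frac12\int_{\Omega(u)}\sigma_u|\nabla\psi|^2\,\rd(x,z)\,.
\end{equation}
Equivalently, it is the variational solution to the transmission problem
\begin{subequations}\label{psi}
\begin{align}
\mathrm{div}(\sigma_u\nabla\psi_u)&=0 \quad\text{in }\ \Omega(u)\,,\\
\jump{\psi_u}=\jump{\sigma_u\nabla\psi_u}\cdot(-u',1)&=0 \quad\text{on }\ \Sigma(u)\,,\\
\psi_u&=h_u \quad\text{on }\ \partial\Omega(u)\,.
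\end{align}
\end{subequations}
The total energy is $E:=E_m+E_e$, with electrostatic part $E_e:=-J$ and mechanical part
\[
E_m(u):=\frac\beta2\|u''\|_{L_2(D)}^2+\Big(\frac\tau2+\frac a4\|u'\|_{L_2(D)}^2\Big)\|u'\|_{L_2(D)}^2\,,
\]
where $\beta>0$ and $a,\tau\ge0$. As in \cite{LW22}, we use the closed convex sets
\begin{align*}
\bar{\mathcal{S}}&:=\{u\in \mathcal{A}\cap H^2(D)\,:\, \pm\jump{\sigma}u'(\pm L)\le 0\}\,,\\
\bar{\mathcal{S}}_0&:=\{u\in \mathcal{A}\cap H^2(D)\,:\, u'(\pm L)=0\}\subset\bar{\mathcal{S}}\,.
\end{align*}

The force on the plate involves traces of $\nabla\psi_u$. The following regularity result gives them a meaning; we quote it in the form recorded in \cite{LW22}.

\begin{theorem}{\bf\cite[Theorem~1.1(a)]{LW21}}\label{Thm1}
If $u\in\bar{\mathcal{S}}$, then $\psi_{u,i}\in H^2(\Omega_i(u))$ for $i=1,2$, and $\psi_u$ solves \eqref{psi} in the strong sense.
\end{theorem}

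Since $\Omega_2(u)$ is a planar Lipschitz domain, the trace of $\nabla\psi_{u,2}$ lies in $L_4(\partial\Omega_2(u))$. Hence, for each $u\in\bar{\mathcal{S}}$, a function $g(u)\in L_2(D)$ is defined by
\begin{equation}\label{g}
\begin{split}
g(u)(x):=\,&-\frac{\jump{\sigma}}{2(1+u'(x)^2)}\big(\partial_x\psi_{u,2}+u'\partial_z\psi_{u,2}\big)^2(x,u(x))\\
&-\frac{\jump{\sigma}\sigma_2}{2\sigma_1(1+u'(x)^2)}\big(u'\partial_x\psi_{u,2}-\partial_z\psi_{u,2}\big)^2(x,u(x))\\
&+\frac{\sigma_2}{2}\big|\nabla\psi_{u,2}(x,u(x)+d)\big|^2\,.
\end{split}
\end{equation}
We shall prove the following result.

\begin{theorem}\label{Thm2}
Let $\sigma_1,\sigma_2,\beta>0$ and $a,\tau\ge0$.
\begin{itemize}
\item[(a)] The energy $E$ attains its minimum on $\bar{\mathcal{S}}_0$.
\item[(b)] Every minimizer $u_*$ is an $H^2$-weak solution to
\[
\beta u_*''''-\big(\tau+a\|u_*'\|_{L_2(D)}^2\big)u_*''+\partial\mathbb{I}_{\bar{\mathcal{S}}_0}(u_*)\ni-g(u_*)\quad\text{in }\ D\,,
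\]
where $\partial\mathbb{I}_{\bar{\mathcal{S}}_0}$ is the subdifferential of the indicator function of $\bar{\mathcal{S}}_0$. This means that, for all $w\in\bar{\mathcal{S}}_0$,
\begin{equation}\label{VI}
\begin{split}
\int_D\Big\{\beta u_*''(w-u_*)''+\big(\tau+a\|u_*'\|_{L_2(D)}^2\big)&u_*'(w-u_*)'\Big\}\,\rd x\\
&\ge-\int_D g(u_*)(w-u_*)\,\rd x\,.
\end{split}
\end{equation}
\item[(c)] If $\jump{\sigma}\le0$, then every minimizer satisfies $u_*\le0$ in $D$.
\end{itemize}
\end{theorem}

This is the main result of Lauren\c{c}ot and Walker \cite[Theorem~1.2]{LW22}, who assume in addition that $a>0$ or $\jump{\sigma}<0$, and state (c) for $\jump{\sigma}<0$. Their proof differentiates $u\mapsto\psi_u$ by the implicit function theorem at states without contact and computes the derivative of $E_e$ there. States with contact are then reached through the continuous dependence of the gradient traces on $u$, a result of \cite{LW21} which rests on uniform $H^2$-estimates. For $a=0$, existence is obtained as in \cite{LNW22} (see also \cite{LW20}): the energy is penalized, and the penalty is removed by means of the Euler-Lagrange inequality and a fourth-order comparison principle.

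None of these steps is needed here. To prove \eqref{VI}, it is enough to bound $J$ from below near $u_*$, and every divergence-free field provides such a bound. We continue the electric flux of the state $u_*$ vertically below the ground plate and move it by a shear. The shear does not degenerate at contact points, so all states are treated at once. For (a), testing \eqref{J} with $h_{\min\{u,0\}}$ shows that $J$ grows at most linearly in $\|u''\|_{L_2(D)}$, so that $E$ is always coercive. For (c), we flatten a positive bump of $u$ by hand.

Apart from standard facts on Sobolev spaces, the only result we quote is Theorem~\ref{Thm1}, on which the definition \eqref{g} already depends. It enters only in (b), at the single state $u_*$, and says nothing about how $\psi_u$ varies with $u$. We do not reprove the Fr\'echet differentiability of $E_e$ established in \cite{LW22}, as Theorem~\ref{Thm2} does not require it.

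Several ingredients are borrowed. Bounding $J$ from below by divergence-free fields is Thomson's classical principle. Its use for shape derivatives, in place of differentiating the state, is developed by Bouchitt\'e, Fragal\`a, and Lucardesi \cite{BFL14} for homogeneous integrands and bi-Lipschitz deformations of a domain. The identity \eqref{rellich} below is of Rellich type \cite{Re40}. The functions $F$ and $G$, the computation of the jump across $\Sigma(u)$, and the shear (used there in the plate only) come from \cite{LW22}. Lemma~\ref{L3} adapts the monotonicity argument of \cite[Section~2.2]{LW16}. The integration by parts leading to \eqref{coer} is applied in \cite{LW20} to $u$ itself rather than to $\min\{u,0\}$.

\begin{remark}
Parts (a) and (b) hold, with the same proof, when $\bar{\mathcal{S}}_0$ is replaced throughout by $\bar{\mathcal{S}}$.
\end{remark}

\section{A One-Sided Shape Derivative of the Electrostatic Energy}\label{sec2}

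The variational inequality \eqref{VI} will be a direct consequence of the next estimate.

\begin{theorem}\label{Thm3}
Let $u,w\in\bar{\mathcal{S}}$ and $\vartheta:=w-u$. Then
\[
\limsup_{t\to0^+}\frac{E_e(u+t\vartheta)-E_e(u)}{t}\le\int_D g(u)\vartheta\,\rd x\,.
\]
\end{theorem}

We fix $u$ and $w$ until the end of its proof and abbreviate $\psi_u$, $\sigma_u$, $\Omega(u)$, $\Omega_i(u)$, and $\mathcal{C}(u)$ to $\psi$, $\sigma$, $\Omega$, $\Omega_i$, and $\mathcal{C}$. We also set $O:=D\setminus\mathcal{C}$ and $n:=(-u',1)$. The part of $\Omega_1$ above an open interval on which $H+u$ is bounded away from zero is a Lipschitz domain, and so is $\Omega_2$. Thus every $f\in W_1^1(\Omega_i)$ has traces on the upper and lower boundaries of $\Omega_i$. For almost every $x$, they are the end values of the absolutely continuous function $f(x,\cdot)$. Statements about traces are understood almost everywhere.

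Introduce
\[
F:=\partial_x\psi+u'\partial_z\psi\,,\qquad G:=-u'\partial_x\psi+\partial_z\psi=\nabla\psi\cdot n\,,
\]
so that $F^2+G^2=(1+u'^2)|\nabla\psi|^2$. By Theorem~\ref{Thm1}, we may differentiate the boundary conditions and the relation $\jump{\psi}=0$ along the respective graphs. Together with the second transmission condition, this gives
\begin{subequations}\label{bc}
\begin{align}
F_1=F_2\,,\quad \sigma_1G_1=\sigma_2G_2&\qquad\text{at }(x,u(x))\,,\ x\in O\,,\label{bc1}\\
F_2=0&\qquad\text{at }(x,u(x)+d)\,,\ x\in D\,,\label{bc2}\\
\partial_x\psi_1=0&\qquad\text{at }(x,-H)\,,\ x\in O\,,\label{bc3}\\
u'=0\,,\quad F_2=0&\qquad\text{at }(x,-H)\,,\ x\in\mathcal{C}\,.\label{bc4}
\end{align}
\end{subequations}
For \eqref{bc4}, note that $u$ is minimal on $\mathcal{C}$, and that $\psi_2(\cdot,u)\in H^1(D)$ vanishes on $\mathcal{C}$, so that its derivative $F_2(\cdot,u)$ vanishes almost everywhere on $\mathcal{C}$.

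Next, for $x\in O$ and $-H\le z\le u(x)$,
\begin{equation}\label{N}
|\nabla\psi_1(x,z)|\le N(x):=|\nabla\psi_1(x,u(x))|+\int_{-H}^{u(x)}|\partial_z\nabla\psi_1(x,s)|\,\rd s\,.
\end{equation}
By \eqref{bc1}, the first term in $N$ is at most $\max\{1,\sigma_2/\sigma_1\}|\nabla\psi_2(x,u(x))|$. The second term belongs to $L_2(O)$ because $\psi_1\in H^2(\Omega_1)$. Hence $N\in L_2(O)$. In particular, the flux through the ground plate,
\[
\rho(x):=\begin{cases}\sigma_1\partial_z\psi_1(x,-H)\,, & x\in O\,,\\ \sigma_2\partial_z\psi_2(x,-H)\,, & x\in\mathcal{C}\,,\end{cases}
\]
belongs to $L_2(D)$. A bound such as \eqref{N} is also all that Gau\ss' theorem requires at the cusps.

\begin{lemma}\label{L1}
Let $W=(W^x,W^z)$ satisfy $W_i\in W_1^1(\Omega_i,\R^2)$ and $\mathrm{div}\,W_i=0$ for $i=1,2$. Assume that $|W_1(x,z)|\le m(x)$ for some $m\in L_1(O)$. If $\theta\in C^1(\bar D\times\R)$ vanishes for $x=\pm L$, then
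\begin{equation}\label{gauss}
\begin{split}
\int_\Omega W\cdot\nabla\theta\,\rd(x,z)=\,&\int_D(\theta W_2\cdot n)(x,u+d)\,\rd x-\int_{\mathcal{C}}(\theta W_2\cdot n)(x,-H)\,\rd x\\
&+\int_O\Big\{(\theta\jump{W}\cdot n)(x,u)-(\theta W_1^z)(x,-H)\Big\}\,\rd x\,.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Gau\ss' theorem in $\Omega_2$ produces the terms containing $W_2$. For $\Omega_1$, let $\varepsilon>0$ and $\eta_\varepsilon:=\min\{1,(H+u-\varepsilon)_+/\varepsilon\}$. By compactness, the support of $\eta_\varepsilon$ meets only finitely many components of $\{x\in\bar D: H+u(x)>\varepsilon/2\}$. Above each of them, $\Omega_1$ is a Lipschitz domain on whose vertical sides $\eta_\varepsilon\theta$ vanishes. Therefore,
\[
\int_{\Omega_1}\big(\eta_\varepsilon W_1\cdot\nabla\theta+\eta_\varepsilon'\theta W_1^x\big)\,\rd(x,z)=\int_O\eta_\varepsilon\Big\{(\theta W_1\cdot n)(x,u)-(\theta W_1^z)(x,-H)\Big\}\,\rd x\,.
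\]
Since $(H+u)|\eta_\varepsilon'|\le2|u'|\mathbf{1}_{\{0<H+u<2\varepsilon\}}$, the term containing $\eta_\varepsilon'$ is bounded by a constant multiple of $\int_{\{0<H+u<2\varepsilon\}}m\,\rd x$, which tends to zero with $\varepsilon$. The other terms converge by dominated convergence.
\end{proof}

We now extend the flux to $P:=\{(x,z)\in D\times\R: z<u(x)+d\}$ by setting
\[
q:=\sigma\nabla\psi\quad\text{in }\ \Omega\,,\qquad q(x,z):=(0,\rho(x))\quad\text{for }\ z\le-H\,.
\]
This field is square integrable on bounded subsets of $P$.

\begin{lemma}\label{L2}
The field $q$ is divergence-free in $P$ in the sense of distributions. Moreover,
\begin{equation}\label{rellich}
\int_\Omega\sigma\,\partial_x\psi\,\partial_z\psi\,\vartheta'\,\rd(x,z)+\int_D\frac{\rho^2}{2\sigma_1}\,\vartheta\,\rd x=\int_D g(u)\vartheta\,\rd x\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta\in C_c^\infty(P)$. We apply \eqref{gauss} to $W=\sigma\nabla\psi$, with $m=\sigma_1N$, and use \eqref{bc1} and \eqref{bc4} to find
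\[
\int_\Omega q\cdot\nabla\theta\,\rd(x,z)=-\int_D\rho(x)\theta(x,-H)\,\rd x=-\int_{D\times(-\infty,-H)}q\cdot\nabla\theta\,\rd(x,z)\,.
\]
This is the first assertion.

For the second, we apply \eqref{gauss} with $\theta=\vartheta(x)$ to the vertical row of the Maxwell stress tensor,
\[
W:=\sigma\Big(\partial_x\psi\,\partial_z\psi\,,\ \frac{(\partial_z\psi)^2-(\partial_x\psi)^2}{2}\Big)\,.
\]
This is allowed, since $W_i\in W_1^1(\Omega_i,\R^2)$, $\mathrm{div}\,W_i=\sigma_i\partial_z\psi_i\Delta\psi_i=0$, and $|W_1|\le\sigma_1N^2/2$. The left-hand side of \eqref{gauss} is then the first integral in \eqref{rellich}. To evaluate the right-hand side, we use the algebraic identity
\[
W\cdot n=\frac{\sigma G^2-\sigma F^2+2u'F\,\sigma G}{2(1+u'^2)}
\]
and denote the sum of the first two terms in \eqref{g} by
\[
g_0:=-\frac{\jump{\sigma}}{2(1+u'^2)}\Big(F_2^2+\frac{\sigma_2}{\sigma_1}G_2^2\Big)(\cdot,u)\,.
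\]
The four relations in \eqref{bc} give, in turn,
\begin{align*}
\jump{W}\cdot n&=g_0 &&\text{at }(x,u(x))\,,\ x\in O\,,\\
W_2\cdot n&=\frac{\sigma_2}{2}|\nabla\psi_2|^2 &&\text{at }(x,u(x)+d)\,,\ x\in D\,,\\
-W_1^z&=-\frac{\rho^2}{2\sigma_1} &&\text{at }(x,-H)\,,\ x\in O\,,\\
-W_2\cdot n&=-\frac{\sigma_2}{2}G_2^2=g_0-\frac{\rho^2}{2\sigma_1} &&\text{at }(x,-H)\,,\ x\in\mathcal{C}\,.
\end{align*}
On $O$ and on $\mathcal{C}$ alike, these contributions add up to $g(u)-\rho^2/(2\sigma_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm3}]
For $t\in[0,1]$, let $u_t:=u+t\vartheta\in\bar{\mathcal{S}}$ and consider the shear
\[
S_t(x,z):=(x,z+t\vartheta(x))\,,\qquad B_t:=DS_t=\begin{pmatrix}1&0\\ t\vartheta'&1\end{pmatrix}\,.
\]
It preserves area, satisfies $\sigma_{u_t}\circ S_t=\sigma$ and $h_{u_t}\circ S_t=h_u$, and maps
\[
U_t:=\{(x,z)\in D\times\R\,:\, -H-t\vartheta(x)<z<u(x)+d\}
\]
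onto $\Omega(u_t)$. In particular, $\varphi_t:=\psi_{u_t}\circ S_t$ belongs to $h_u+H_0^1(U_t)$. Since $u_t\ge-H$, we have $\Omega_2\subset U_t\subset P$. As $q$ is divergence-free in $P$ and $\nabla h_u$ vanishes outside $\Omega_2$,
\[
\int_{U_t}q\cdot\nabla\varphi_t\,\rd(x,z)=\int_{\Omega_2}q\cdot\nabla h_u\,\rd(x,z)\,.
\]
The left-hand side is thus independent of $t$, and it equals $2J(u)$ for $t=0$. By the chain rule and Young's inequality,
\[
2J(u)=\int_{U_t}B_tq\cdot\big(\nabla\psi_{u_t}\circ S_t\big)\,\rd(x,z)\le J(u_t)+\Lambda(t)\,,
\]
where
\[
\Lambda(t):=\int_{U_t}\frac{|B_tq|^2}{2\sigma}\,\rd(x,z)\,.
\]
Since $\Lambda(0)=J(u)$ and $E_e=-J$, this reads
\begin{equation}\label{dual}
E_e(u_t)-E_e(u)\le\Lambda(t)-\Lambda(0)\,.
\end{equation}

It remains to differentiate $\Lambda$, which involves only the fixed field $q$. The sets $U_t$ and $\Omega$ differ by the region between the heights $-H$ and $-H-t\vartheta(x)$. Both heights are at most $u(x)$, so $\sigma=\sigma_1$ there. Hence, for $t\in(0,1]$,
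\begin{align*}
\frac{\Lambda(t)-\Lambda(0)}{t}=\,&\int_\Omega\frac{|B_tq|^2-|q|^2}{2\sigma t}\,\rd(x,z)\\
&+\int_D\frac{\vartheta(x)}{2\sigma_1}\int_0^1|B_tq|^2\big(x,-H-st\vartheta(x)\big)\,\rd s\,\rd x\,.
\end{align*}
As $t\to0^+$, the first term converges to $\int_\Omega\sigma\,\partial_x\psi\,\partial_z\psi\,\vartheta'\,\rd(x,z)$. In the second term, if $\vartheta(x)\ge0$, then $q$ is evaluated at or below the ground plate and equals $(0,\rho(x))$. If $\vartheta(x)<0$, then $x\in O$ and $q$ is evaluated in $\Omega_1$. It is then bounded by $\sigma_1N(x)$ and tends to $(0,\rho(x))$ by \eqref{bc3}. By dominated convergence, the second term tends to $\int_D\rho^2\vartheta/(2\sigma_1)\,\rd x$. According to \eqref{rellich}, the two limits add up to $\int_Dg(u)\vartheta\,\rd x$, and \eqref{dual} completes the proof.
\end{proof}

We shall also need upper bounds on $J$. They use nothing but \eqref{J}.

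\begin{lemma}\label{L3}
Let $u,v\in\mathcal{A}$ with $v\le u$. Then
\begin{equation}\label{comp}
J(u)\le\frac12\int_{\Omega(v)}\sigma_u|\nabla\varphi|^2\,\rd(x,z)\,,\qquad\varphi\in h_v+H_0^1(\Omega(v))\,.
\end{equation}
In particular, $E_e(v)\le E_e(u)$ if $\jump{\sigma}\le0$.
\end{lemma}

\begin{proof}
We have $\Omega(v)\subset\Omega(u)$, and the Lipschitz function $h_v-h_u$ vanishes on $\partial\Omega(u)$. Therefore $\varphi$, extended by the constant $V$ to $\Omega(u)\setminus\Omega(v)$, belongs to $h_u+H_0^1(\Omega(u))$, which gives \eqref{comp}. If $\sigma_1\le\sigma_2$, then $\sigma_u\le\sigma_v$, and the choice $\varphi=\psi_v$ yields $J(u)\le J(v)$.
\end{proof}

\section{Proof of Theorem~\ref{Thm2}}\label{sec3}

\begin{proof}[Proof of (a)]
Let $u\in\bar{\mathcal{S}}_0$ and $v:=\min\{u,0\}\in\mathcal{A}$. Since $|v|\le H$,
\[
\int_D v'^2\,\rd x=\int_D v'u'\,\rd x=-\int_D vu''\,\rd x\le H\sqrt{2L}\,\|u''\|_{L_2(D)}\,.
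\]
Taking $\varphi=h_v$ in \eqref{comp}, we obtain
\begin{equation}\label{coer}
J(u)\le\frac{\max\{\sigma_1,\sigma_2\}}{2}\|\zeta'\|_{L_2(\R)}^2\int_D(1+v'^2)\,\rd x\le c\big(1+\|u''\|_{L_2(D)}\big)
\end{equation}
with $c$ independent of $u$. As $E_m(u)\ge\beta\|u''\|_{L_2(D)}^2/2$, the energy $E$ is bounded from below on $\bar{\mathcal{S}}_0$ and minimizing sequences are bounded in $H^2(D)$. We may thus pick a minimizing sequence $(u_k)_{k\ge1}$ converging to some $u_*\in\bar{\mathcal{S}}_0$, weakly in $H^2(D)$ and strongly in $C^1(\bar D)$. Clearly, $E_m(u_*)\le\liminf_kE_m(u_k)$.

Let $\chi\in C_c^\infty(\Omega(u_*))$. For large $k$, its support lies in $\Omega(u_k)$, so that $h_{u_k}+\chi$ is admissible for $J(u_k)$. Moreover, $\sigma_{u_k}\to\sigma_{u_*}$ almost everywhere and $\nabla h_{u_k}\to\nabla h_{u_*}$ uniformly. By bounded convergence,
\[
\limsup_{k\to\infty}J(u_k)\le\frac12\int_{\Omega(u_*)}\sigma_{u_*}|\nabla(h_{u_*}+\chi)|^2\,\rd(x,z)\,.
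\]
The infimum of the right-hand side over $\chi$ is $J(u_*)$. Hence $E(u_*)\le\liminf_kE(u_k)$, and $u_*$ is a minimizer.
\end{proof}

\begin{proof}[Proof of (b)]
Let $u_*$ be a minimizer, $w\in\bar{\mathcal{S}}_0$, and $\vartheta:=w-u_*$. Since $\bar{\mathcal{S}}_0$ is convex,
\[
0\le\frac{E_m(u_*+t\vartheta)-E_m(u_*)}{t}+\frac{E_e(u_*+t\vartheta)-E_e(u_*)}{t}\,,\qquad t\in(0,1]\,.
\]
As $t\to0^+$, the first quotient converges to the left-hand side of \eqref{VI}. By Theorem~\ref{Thm3}, the upper limit of the second is at most $\int_Dg(u_*)\vartheta\,\rd x$. This proves \eqref{VI}.
\end{proof}

\begin{proof}[Proof of (c)]
Let $u\in\bar{\mathcal{S}}_0$ satisfy $u(x_0)>0$ for some $x_0\in D$. We construct $v\in\bar{\mathcal{S}}_0$ with $v\le u$ and $E_m(v)<E_m(u)$. When $\jump{\sigma}\le0$, Lemma~\ref{L3} then gives $E(v)<E(u)$, so that $u$ is not a minimizer.

The closed set
\[
Z:=\{x\in\bar D\,:\, u'(x)=0\ \text{ and }\ u(x)\le0\}
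\]
contains $\pm L$ but not $x_0$. Let $I=(x_-,x_+)$ be the component of $\bar D\setminus Z$ containing $x_0$, so that $x_\pm\in Z$. Up to the reflection $x\mapsto-x$, we may assume $u(x_-)\le u(x_+)$. Since
\[
\int_I(u')_+\,\rd x\ge u(x_0)-u(x_-)>u(x_+)-u(x_-)\ge0\,,
\]
there is $\lambda\in[0,1)$ with $\lambda\int_I(u')_+\,\rd x=u(x_+)-u(x_-)$. Define $v:=u$ outside $I$ and
\[
v(x):=u(x_-)+\lambda\int_{x_-}^x(u')_+\,\rd y\,,\qquad x\in I\,.
\]
Then $v$ and $v'$ agree with $u$ and $u'$ at $x_\pm$, and $(u')_+\in H^1(I)$. Also, $-H\le u(x_-)\le v\le u(x_+)\le0$ in $I$. Hence $v\in\bar{\mathcal{S}}_0$.

Almost everywhere in $I$, we have $|v'|\le|u'|$ and $|v''|\le\lambda|u''|$. Moreover, $u''\not\equiv0$ in $I$, because $u'(x_-)=0$ and $u(x_0)>u(x_-)$. Therefore $E_m(v)<E_m(u)$.

Finally, suppose that $u-v$ has a negative minimum, attained at $x\in I$. Then $u(x)<v(x)\le0$ and $u'(x)=\lambda(u'(x))_+$. Since $\lambda<1$, the latter forces $u'(x)=0$. Thus $x\in Z$, contradicting $x\in I$. Consequently $v\le u$.
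\end{proof}

\end{document}
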